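\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\title[Multiple covers without simultaneous resolution]{Multiple covers of
rational curves in Calabi-Yau threefolds without simultaneous resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the multiple cover formulas of Bryan, Katz and
Leung for a rational curve $C$ in a Calabi-Yau threefold.
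\begin{enumerate}
\item For a smooth contractable curve we obtain their formula in every
genus and degree, with the same Hilbert scheme multiplicities as
coefficients.
\item For a 0-super-rigid curve with one node we obtain their genus 0
formula $\sum_{n|d}n^{-3}$, provided that the normal bundle of $C$ is
trivial on the normalization. This proviso is absent from the original
statement, and we show that it is necessary.
\end{enumerate}
Both formulas come from one proposition, which is proved by regluing a
neighborhood of the curve and applying Sard's theorem. No root systems,
simultaneous resolutions, or classification of flops are used.
\end{abstract}

\maketitle

\section{Motivation and results}

The genus 0 Gromov-Witten invariants $N_\beta$ of a Calabi-Yau threefold
count multiple covers as well as embedded curves. The \emph{instanton
numbers} $n_\beta$, defined by
\[
N_\beta=\sum_{n|\beta}\frac{n_{\beta/n}}{n^3},
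\]
are designed to discount the covers (see \cite{GV}). They are now known to
be integers \cite{IP}, but this does not tell us how much a particular
curve contributes to them.

Throughout, $Y$ is a smooth 3-fold and $C\subset Y$ is a compact curve near
which $K_Y$ is trivial. We say that the contribution of $C$ in a given
genus and degree is \emph{defined} if the stable maps with image in $C$
form an open subset of the moduli space. The contribution is then the
degree of the virtual class on that subset. The model case is a
$(-1,-1)$ curve, that is, a smooth $\bP^1$ with normal bundle
$\cO(-1)^{2}$. Its covers of degree $n$ contribute
\begin{equation}\label{eq:FP}
c_g\,n^{2g-3},\qquad\text{where}\quad c_0=1,\quad
c_g=\frac{|B_{2g}|}{2g\,(2g-2)!}\quad(g\geq1),
\end{equation}
and $B_{2g}$ is a Bernoulli number. This is a theorem of Faber and
Pandharipande \cite[Theorem 3]{FP}, whose genus 0 case goes back to
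Aspinwall and Morrison \cite{AM}. Bryan, Katz and Leung \cite{BKL} extended
it to two further kinds of curves. The first kind has a node.

\begin{defn}\label{def:rigid}
Let $C$ be an irreducible rational curve with exactly one node in a
projective 3-fold $Y$. As in \cite{BKL}, $C$ is \emph{0-super-rigid} if no
local immersion from a nodal curve of arithmetic genus 0 onto $C$ has a
nonzero first order deformation as a stable map. We call $C$
\emph{balanced} if $N_{C/Y}$ pulls back to the trivial bundle on the
normalization.
\end{defn}

Being balanced is an open condition. For a 0-super-rigid curve the only
other possible pullback is $\cO(1)\oplus\cO(-1)$.

\begin{thm}\label{thm:nodal}
Let $C\subset Y$ be a 0-super-rigid rational curve with one node.
\begin{enumerate}
\item If $C$ is balanced, then its genus 0 contribution in every degree $d$
is defined and equals
\[
\sum_{n|d}\frac1{n^3}.
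\]
\item If $C$ is not balanced, the same holds for $d\leq3$. For $d=4$ the
contribution is either undefined or exceeds this sum by a positive integer.
Such curves occur on smooth quintic 3-folds.
\end{enumerate}
\end{thm}

Theorem 1.2 of \cite{BKL} asserts the formula without assuming that $C$ is
balanced. By part (2) that statement needs correction, and part (1) proves
it for exactly those curves for which it is true.

The second kind of curve is smooth, but may have infinitesimal
deformations.

\begin{defn}[see \cite{BKL}]\label{def:Ci}
A smooth rational curve $C\subset Y$ is \emph{contractable} if there is a
proper map $\pi:Y\to X$ onto a normal 3-fold which sends $C$ to a point $p$
and is an isomorphism elsewhere. Its \emph{length} $l$ is the multiplicity
of the scheme $\pi^{-1}(p)$ along $C$. Let $X_0$ be a generic hyperplane
section through $p$, and let $Y_0$ be its proper transform. For
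$1\leq i\leq l$, the $i$-th symbolic power of the ideal of $C$ in $Y_0$
defines a subscheme $C_i$. We write $k_i$ for the multiplicity of $C_i$ in
the Hilbert scheme of $Y$, and we set $k_i=0$ for $i>l$.
\end{defn}

The main theorem of \cite{BKL} on smooth curves holds exactly as stated
there.

\begin{thm}[{\cite[Theorem 1.5]{BKL}}]\label{thm:smooth}
The contribution of a smooth contractable rational curve in genus $g$ and
degree $d$ is defined and equals
\[
\sum_{n|d}k_{d/n}\,c_g\,n^{2g-3}.
\]
\end{thm}

As in \cite{BKL}, and earlier in Friedman \cite{Fr}, the plan is to deform
a neighborhood of $C$ until only $(-1,-1)$ curves remain. In \cite{BKL} the
deformation comes from the simultaneous partial resolution of DuVal
singularities, and it is analyzed with the classification and equations of
Katz and Morrison \cite{KM}. Three things are then checked case by case:
the orbits of a reflection group on the roots, the limits of the deformed
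curves, and the flatness of their families. The later treatments that we
know of \cite{Ka,To,NW,Bi} rely on the same deformation.

We instead reglue one coordinate chart on each component of the curve.
Sard's theorem shows that the general regluing contains only $(-1,-1)$
curves. Serre duality shows that the relevant Hilbert scheme is a complete
intersection, so its length is conserved and counts those curves. The
argument is the same for every length, and it does not use a contraction.
The surface $Y_0$ enters only at the end, to recognize the points of the
Hilbert scheme as the $C_i$.

Several ideas are borrowed. Regluing near a divisor to obtain
transversality is the method of Pardon \cite{Pa}. We need only an
elementary instance, which we prove. Katz \cite{Ka} showed that the
$\cO_{C_i}$ are the stable sheaves on $C$ with $\chi=1$, and used Serre
duality to see that their expected dimension is zero. Nodal curves are
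reduced to chains through the universal cover, as in \cite{BKL}, where the
method is adapted from \cite{BL}.

Section \ref{sec:reglue} contains the regluing argument, the proof of
Theorem \ref{thm:smooth}, and the formula for a chain. Section
\ref{sec:nodal} deduces Theorem \ref{thm:nodal}(1). Section
\ref{sec:example} proves Theorem \ref{thm:nodal}(2) and is not needed for
the two formulas.

\section{The neighborhood of a rational curve and its regluings}
\label{sec:reglue}

We work analytically, so Hilbert schemes are Douady spaces \cite{Do}. Let
$C$ be any compact reduced curve in a K\"ahler 3-fold $(Y,\omega)$ with
$K_Y$ trivial. A K\"ahler form exists near the curve in both applications,
since either the 3-fold is projective or $\pi$ is projective near $p$. We
replace $Y$ by a neighborhood that retracts onto $C$, so that every compact
curve has a class in $H_2(C,\bZ)$. Fix a nonzero effective class $\beta$.
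We call a compact one-dimensional subscheme $Z$ \emph{small} if
$\omega\cdot[Z]\leq\omega\cdot\beta$.

\begin{prop}\label{prop:main}
Suppose that
\begin{enumerate}
\item[(A)] every small $Z$ with support in $C$ has $H^1(\cO_Z)=0$;
\item[(B)] only finitely many of these, say $Z_1,\dots,Z_e$, have
$\chi(\cO_Z)=1$, and they are isolated points of the Hilbert scheme of $Y$.
\end{enumerate}
Let $k_\gamma$ be the sum of the Hilbert scheme multiplicities of those
$Z_a$ whose class is $\gamma$. Then the contribution of $C$ in genus $g$
and class $\beta$ is defined and equals
\[
\sum_{n|\beta}k_{\beta/n}\,c_g\,n^{2g-3}.
\]
\end{prop}

From Gromov-Witten theory we use the same two facts as \cite{BKL}. One is
\eqref{eq:FP}. The other is deformation invariance \cite{LT}: along a path
of complex structures tamed by one symplectic form, the invariant of genus
$g$ and class $\beta$ is constant, provided that all the stable maps in
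question stay in a fixed compact set. We also need two lemmas.

\begin{lem}\label{lem:tree}
Let $\Gamma$ be a connected nodal curve of arithmetic genus 0 in a complex
manifold, and suppose that its conormal bundle is globally generated. Then
every one-dimensional subscheme $Z$ with support in $\Gamma$ has
$H^1(\cO_Z)=0$. Moreover $\chi(\cO_Z)=1$ if and only if $Z$ is a connected
reduced subcurve of $\Gamma$.
\end{lem}

\textsc{Proof:} Let $\cI$ be the ideal of $\Gamma$. Each sheaf
$\cI^k\cO_Z/\cI^{k+1}\cO_Z$ is a quotient of
$\operatorname{Sym}^k(\cI/\cI^2)$, and hence of a sum of copies of
$\cO_\Gamma$. So it has $H^1=0$, and it has $\chi>0$ unless it is zero.
Therefore $H^1(\cO_Z)=0$, and $\chi(\cO_Z)=1$ forces $Z\subset\Gamma$ and
$h^0(\cO_Z)=1$. Such a $Z$ is connected and has no embedded points, so it
is reduced. The converse is clear.\qed

\smallskip
The second lemma is a standard compactness statement (cf.\ Fujiki
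\cite{Fu}).

\begin{lem}\label{lem:limit}
Let $W_j$ be reduced compact curves of bounded area in a compact subset of
a Hermitian manifold $M$. Then a subsequence converges in the Hilbert
scheme of $M$.
\end{lem}

\textsc{Proof:} By Bishop's theorem \cite{Bis}, a subsequence converges in
the cycle space \cite{Ba}. Let $S$ be a neighborhood of the limit, and let
$\cZ\subset S\times M$ be the support of the universal cycle, which is
proper over $S$. Small hypersurfaces transverse to the components of the
limit cycle define a line bundle near it that is ample on it. After
shrinking $S$, a power of this bundle embeds $\cZ$ in $S\times\bP^N$. The
$W_j$ become reduced curves of bounded degree in $\bP^N$, and these have
only finitely many Hilbert polynomials. For each polynomial the relative
Hilbert scheme of $\cZ/S$ is proper over $S$, and it maps to the Hilbert
scheme of $M$.\qed

\medskip
\textsc{Proof of Proposition \ref{prop:main}:}

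\smallskip
\emph{Step 1: The regluing.} Around one smooth point of each component of
$C$, choose a chart $\{|z|<3,\ |w|<1\}$, where $w=(w_1,w_2)$, in which $C$
is $\{w=0\}$. Take the charts disjoint, and shrink $Y$ so that the part
$|z|\leq2$ of each chart is closed in $Y$.

Each $Z_a$ has $h^0(\cO_{Z_a})=1$, hence no embedded points, and the
equations $z=0$ cut out an ample divisor on it. By Serre vanishing,
$H^1(T_Y|_{Z_a})$ is spanned by the coboundaries of principal parts along
this divisor. So we can choose vector fields $v_1,\dots,v_m$ on the union
of the charts, with coefficients polynomial in $z^{-1},w_1,w_2$, whose
classes span $H^1(T_Y|_{Z_a})$ for every $a$.

Let $\rho(z)$ be a smooth function equal to $0$ for $|z|\leq1$ and to $1$
for $|z|\geq2$. Let $\Delta\subset\bC^m$ be a small ball about $0$. On the
product of each chart with $\Delta$, pull back the standard complex
structure by the local diffeomorphism
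\[
(x,t)\longmapsto\Big(x+\rho(z)\sum_i t_iv_i(x),\ t\Big),\qquad x=(z,w).
\]
This map is holomorphic for $|z|>2$, so the new structure extends by the
product structure to all of $Y\times\Delta$. We obtain a complex manifold
$\cY$ with a holomorphic submersion to $\Delta$. Its central fiber is $Y$,
and for small $t$ the form $\omega$ tames the fiber $\cY_t$ near $C$.

Along $Y$, the holomorphic lifts of $\partial/\partial t_i$ inside and
outside the charts differ by $v_i$. Hence the connecting map of
\[
0\to T_Y|_{Z_a}\to T_\cY|_{Z_a}\to\cO_{Z_a}^{\,m}\to0
\]
is onto $H^1(T_Y|_{Z_a})$. Together with (A), this gives
$H^1(T_\cY|_{Z_a})=0$.

\smallskip
\emph{Step 2: The multiplicities are conserved.} Let $Z=Z_a$. Near $Z$, the
relative Hilbert scheme of $\cY/\Delta$ is cut out in
$\Delta\times\Hom(\cI_Z,\cO_Z)$ by $\dim\Ext^1_Y(\cI_Z,\cO_Z)$ equations.
This is the usual obstruction bound \cite[\S I.2]{Ko}; it concerns
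completed local rings, and holds equally for Douady spaces. Apply
$\Hom_Y(-,\cO_Z)$ to $0\to\cI_Z\to\cO_Y\to\cO_Z\to0$. Since
$H^1(\cO_Z)=H^2(\cO_Z)=0$, we get
\[
\Hom(\cI_Z,\cO_Z)\cong\Ext^1_Y(\cO_Z,\cO_Z),\qquad
\Ext^1_Y(\cI_Z,\cO_Z)\cong\Ext^2_Y(\cO_Z,\cO_Z).
\]
These spaces are Serre dual because $K_Y$ is trivial. So there are as many
equations as fiber variables, and by (B) their solution at $t=0$ is
isolated. The relative Hilbert scheme is therefore a complete intersection
near $Z$, finite and flat over $\Delta$.

After shrinking $\Delta$, we thus have an open neighborhood $\cH$ of
$\{Z_1,\dots,Z_e\}$ in the relative Hilbert scheme which is finite and flat
over $\Delta$, and whose part of class $\gamma$ has degree $k_\gamma$. By
semicontinuity we may assume that
\begin{equation}\label{eq:vanish}
h^0(\cO_Z)=1,\qquad H^1(\cO_Z)=0,\qquad H^1(T_\cY|_Z)=0
\qquad\text{for all }Z\in\cH.
\end{equation}

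\smallskip
\emph{Step 3: No other curves appear.} We claim that, for a sufficiently
small neighborhood $U$ of $C$ and after shrinking $\Delta$, every small
connected reduced curve in a fiber of $U\times\Delta\to\Delta$ belongs to
$\cH$.

Otherwise there are such curves $W_j\notin\cH$ approaching $C\times\{0\}$.
Their areas are bounded because $\omega$ tames the fibers uniformly. By
Lemma \ref{lem:limit} we may assume that they converge to a small subscheme
$Z\subset Y$ with support in $C$. By (A) and semicontinuity,
$H^1(\cO_{W_j})=0$ for large $j$. Then $\chi(\cO_Z)=\chi(\cO_{W_j})=1$, so
$Z$ is one of the $Z_a$ and $W_j\in\cH$ for large $j$. This proves the
claim.

Choose $U$ to retract onto $C$, and shrink $\Delta$ again so that all
members of $\cH$ lie over one compact subset of $U$. Write $U_t$ for $U$
with the complex structure of $\cY_t$. The image of a stable map of class
$\beta$ to $U_t$ is small, connected and reduced, so it belongs to $\cH$.
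For $t=0$ this says that the image lies in $C$, so the contribution of $C$
is defined. By deformation invariance, it equals the invariant of $U_t$ for
every $t\in\Delta$.

\smallskip
\emph{Step 4: The general fiber.} Let $\Sigma$ be either $\bP^1$ or two
copies of $\bP^1$ joined at a node. Consider the space of holomorphic
embeddings $u:\Sigma\to U\times\Delta\subset\cY$ with small image. Each
image lies in a fiber, so this space maps to $\Delta$. By Step 3 and
\eqref{eq:vanish} we have $H^1(u^*T_\cY)=0$. Since $c_1(\cY)=0$, the space
is a manifold of dimension $\chi(u^*T_\cY)=m+3$.

By Sard's theorem, some $t\in\Delta$ is a regular value for both choices of
$\Sigma$. For an embedding $u$ over $t$, the kernel of the differential is
$H^0(u^*T_{U_t})$, and so
\[
h^0(u^*T_{U_t})=3.
\]
This space contains the vector fields on $\Sigma$. The nodal $\Sigma$ has
four independent vector fields, so it has no embedding in $U_t$ with small
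image. The curve $\bP^1$ has three, so the normal bundle of $u$ has no
sections. As its degree is $-2$, it is $\cO(-1)^2$.

Now take any $Z\in\cH$ over $t$. Each component of its support has
arithmetic genus 0 by \eqref{eq:vanish}, and so does each connected union
of two components. Such a union would be a copy of the nodal $\Sigma$,
which we have excluded. Since $Z$ is connected, its support is a single
$(-1,-1)$ curve. By Lemma \ref{lem:tree}, $Z$ equals this curve, and so it
is a reduced point of the fiber of $\cH$.

By Steps 2 and 3, the small connected reduced curves in $U_t$ are therefore
all $(-1,-1)$ curves, and exactly $k_\gamma$ of them have class $\gamma$.
Every stable map of class $\beta$ covers one of them, and adding up
\eqref{eq:FP} proves the proposition.\qed

\subsection{The case of a smooth contractable curve.}
We use the notation of Definition \ref{def:Ci}, with $X$ a small Stein
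neighborhood of $p$. By Reid \cite[(1.1), (1.14)]{Re}, $X_0$ has a rational
double point at $p$, the surface $Y_0$ is normal, and the minimal
resolution $S\to X_0$ factors through a map $\sigma:S\to Y_0$. Since $\pi$
contracts no divisor, $Y_0=\pi^{-1}(X_0)$ as a scheme.

The next lemma is essentially due to Katz \cite{Ka}. He checks
$\chi(\cO_{C_i})=1$ case by case, and remarks that one could instead pull
back to $S$, as we do.

\begin{lem}\label{lem:Ci}
Every one-dimensional subscheme $Z$ with support $C$ has $H^1(\cO_Z)=0$.
Those with $\chi(\cO_Z)=1$ are exactly $C_1,\dots,C_l$.
\end{lem}

\textsc{Proof:} Grauert-Riemenschneider vanishing gives
$R^1\pi_*\cO_Y=R^1\pi_*K_Y=0$. Also $R^2\pi_*\cI_Z=0$, because the fibers
of $\pi$ have dimension at most one. Hence $H^1(\cO_Z)=0$.

Suppose that $h^0(\cO_Z)=1$. A function on $X$ vanishing at $p$ is constant
on $Z$, hence zero on $Z$. Thus $Z\subset\pi^{-1}(p)\subset Y_0$, and $Z$
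has some multiplicity $i\leq l$ along $C$. Moreover $Z$ has no embedded
points, and $Y_0$ is smooth at the general point of $C$. So $Z=C_i$.

It remains to find such a $Z$ for each $i\leq l$. Let $D_1\subset S$ be the
proper transform of $C$. As long as some exceptional curve $E$ of
$S\to X_0$ has $D_j\cdot E>0$, put $D_{j+1}=D_j+E$. The sequences
\[
0\to\cO_E(-D_j)\to\cO_{D_{j+1}}\to\cO_{D_j}\to0
\]
show that $h^0(\cO_{D_j})=1$ for all $j$. The process ends at the
fundamental cycle \cite[Proposition 4.1]{La}, which for a rational
singularity is the scheme-theoretic fiber over $p$ \cite[Theorem 4]{Ar}. So
the coefficient of $D_1$ in $D_j$ takes every value from $1$ to $l$. When
it equals $i$, the image of $\cO_{Y_0}\to\sigma_*\cO_{D_j}$ defines a
subscheme $Z$ of multiplicity $i$ with
$H^0(\cO_Z)\subset H^0(\cO_{D_j})=\bC$.\qed

\smallskip
Since $X$ is Stein, every connected compact curve in $Y$ has support $C$. A
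point of the Hilbert scheme near $C_i$ has $h^0=\chi=1$, so by the lemma it
is $C_i$ itself. Thus (A) and (B) hold for $\beta=d[C]$, and Proposition
\ref{prop:main} gives Theorem \ref{thm:smooth}.\qed

\subsection{The case of a rigid chain.}
Here no contraction is needed.

\begin{prop}\label{prop:chain}
Let $\Gamma=E_1\cup\dots\cup E_r\subset Y$ be a chain of smooth rational
curves with globally generated conormal bundle. Suppose that no subchain
has a nonzero first order deformation. For $d_1,\dots,d_r>0$, the
contribution of $\Gamma$ in genus $g$ and class $\sum d_i[E_i]$ is defined.
It is $c_gn^{2g-3}$ if all the $d_i$ equal $n$, and it is zero if they are
not all equal.
\end{prop}

\textsc{Proof:} By Lemma \ref{lem:tree}, (A) holds and the $Z_a$ are the
small subchains. These are reduced isolated points of the Hilbert scheme,
so Proposition \ref{prop:main} applies. The only subchain whose class can
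divide $\sum d_i[E_i]$ is $\Gamma$.\qed

\section{Unwinding a nodal curve into chains}\label{sec:nodal}

Let $C$ be a 0-super-rigid rational curve with one node. Its normal bundle
$N$ has rank two and, by adjunction, degree zero. Replace $Y$ by a
neighborhood that retracts onto $C$, and let $q:\widetilde Y\to Y$ be the
universal cover, with the pulled back K\"ahler form. Then $q^{-1}(C)$ is an
infinite chain of smooth rational curves $E_i$, $i\in\bZ$, which the deck
group translates. Put $\Gamma_r=E_1\cup\dots\cup E_r$, and let $N_r$ be its
normal bundle.

The first order deformations of the local immersion $q:\Gamma_r\to Y$ are
the sections of $N_r$. Hence
\begin{equation}\label{eq:rigid}
H^0(N_r)=0\qquad\text{for all }r\geq1.
\end{equation}
The curve $\Gamma_r$ meets the rest of the infinite chain at two \emph{end
points}. Near each one there are coordinates in which the infinite chain is
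$\{xy=w=0\}$ and $\Gamma_r$ is $\{y=w=0\}$. Comparing these ideals gives
\begin{equation}\label{eq:ends}
N_r=\{\phi\in q^*N|_{\Gamma_r}:\ \phi(xy)\text{ vanishes at both end
points}\}.
\end{equation}

\textsc{Proof of Theorem \ref{thm:nodal}(1):} If $C$ is balanced, then
$q^*N$ is trivial on each $E_i$, and hence on $\Gamma_r$. By
\eqref{eq:ends}, $N_r^\vee$ contains $\cO_{\Gamma_r}^2$ with a quotient of
finite length. Sections of the quotient lift because
$H^1(\cO_{\Gamma_r})=0$, so $N_r^\vee$ is globally generated. In view of
\eqref{eq:rigid}, Proposition \ref{prop:chain} applies to every $\Gamma_r$.

The domain of a genus 0 stable map onto $C$ is simply connected. So the map
lifts to $\widetilde Y$, and exactly one lift has image of the form
$\Gamma_r$. Since $q$ is a covering, the map and its lift have the same
automorphisms, deformations and obstruction theory. The contribution of $C$
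in degree $d$ is therefore the sum, over all $r$, of the contributions of
$\Gamma_r$ in the classes $\sum d_i[E_i]$ with $d_i>0$ and $\sum d_i=d$.
Each divisor $n$ of $d$ gives one nonzero term, with $r=d/n$ and all
$d_i=n$, and that term is $n^{-3}$.\qed

\begin{rem}
Lemma 3.1 of \cite{BKL} infers from rigidity that $\Gamma_r$ contracts to a
$cA_r$ point. In that case $\Gamma_3$ is a chain of $-2$ curves on a smooth
surface with trivial normal bundle. Then $q^*N|_{E_2}$ is an extension of
$\cO$ by $\cO$, and so $C$ is balanced. This is where the hypothesis is
used implicitly in \cite{BKL}. The condition for a chain to be of type $A$
is studied in terms of quiver potentials by Zhang \cite{Zh}.
\end{rem}

\section{Explicit computation in the unbalanced case}\label{sec:example}

We keep the notation of Section \ref{sec:nodal} and prove Theorem
\ref{thm:nodal}(2). By \eqref{eq:rigid} we have $N_1\cong\cO(-1)^2$, and by
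\eqref{eq:ends} this is a subsheaf of $q^*N|_{E_1}$. So if $C$ is not
balanced, then $q^*N|_{E_i}\cong\cO(1)\oplus\cO(-1)$.

\begin{lem}\label{lem:four}
Suppose that $C$ is not balanced. Let $Z$ be a compact one-dimensional
subscheme with support in the infinite chain and total multiplicity at most
4. Then $H^1(\cO_Z)=0$. Up to translation, those $Z$ with $\chi(\cO_Z)=1$
are the subchains and one further scheme $Z^*$, whose class is
$[E_1]+2[E_2]+[E_3]$.
\end{lem}

\textsc{Proof:} We may assume that $Z$ is connected, has no embedded
points, and has support $\Gamma_r$. For a component $E$ of $\Gamma_r$, the
bundle $N_r^\vee|_E$ is a subsheaf of $N_E^\vee\cong\cO(1)^2$ whose
colength is the number of neighbors of $E$ in $\Gamma_r$. For zero, one and
two neighbors it is respectively
\[
\cO(1)^2,\qquad\cO(1)\oplus\cO,\qquad
q^*N^\vee|_E\cong\cO(1)\oplus\cO(-1).
\]
If $r\leq2$, then $N_r^\vee$ is globally generated and Lemma
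\ref{lem:tree} applies. If $Z$ is reduced there is nothing to prove.
Otherwise $r=3$ and $Z$ has multiplicity two along exactly one component
$E$. Such schemes correspond to line bundle quotients $L$ of
$N_3^\vee|_E$, through
\[
0\to L\to\cO_Z\to\cO_{\Gamma_3}\to0 .
\]
We always have $\deg L\geq-1$, so $H^1(\cO_Z)=0$ and
$\chi(\cO_Z)=2+\deg L$. Exactly one quotient has degree $-1$, and it lives
on $E_2$.\qed

\smallskip
For $d\leq3$ the scheme $Z^*$ is not small, and Proposition
\ref{prop:main} gives the same terms as in Section \ref{sec:nodal}. Now let
$d=4$. If $Z^*$ is isolated in the Hilbert scheme, with multiplicity
$k\geq1$, then the proposition gives one additional term, and $C$
contributes
\[
1+\frac18+\frac1{64}+k .
\]
If $Z^*$ is not isolated, it is a limit of other subschemes $W_j$ of the
same class with $h^0(\cO_{W_j})=1$ and $H^1(\cO_{W_j})=0$. By Lemma
\ref{lem:four} they are not supported in the infinite chain. Each is
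connected with rational components, so its cycle is the image of a genus 0
stable map. By Gromov compactness, a subsequence of these maps converges to
a cover of $\Gamma_3$. Projecting to $Y$, we see that the contribution of
$C$ in degree 4 is not defined.

\smallskip
It remains to give an example. In $\bP^4$ put
\[
f=x_0x_1x_2-x_1^3-x_2^3,\qquad a=x_0^4+x_1^2x_2^2,\qquad
b=x_0^4-x_1^4+x_2f,
\]
and let
\[
Y=\{x_0^2f+x_3a+x_4b+G=0\},\qquad C=\{f=x_3=x_4=0\},
\]
where $G$ is a general quintic in the ideal $(x_3,x_4)^2$. The cubic $C$
has normalization $\nu(s)=(1+s^3:s:s^2)$, and $s=0,\infty$ lie over its
node $(1:0:0)$. By Bertini's theorem, $Y$ can be singular only on $C$ or on
the line $x_0=x_3=x_4=0$. On that line $a$ and $b$ have no common zero. On
the rest of $C$ we have $x_0^2\,df\neq0$ except at the node, where
$a\neq0$. So $Y$ is smooth.

The normal bundle $N$ is the kernel of
\[
(x_0^2,\,a,\,b):\ \cO_C(3)\oplus\cO_C(1)^2\longrightarrow\cO_C(5).
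\]
On the normalization $a+s^2b=x_0^4(1+s^2)$. Hence
\[
\xi=\big(-(1+s^3)^2(1+s^2),\ 1,\ s^2\big),
\]
read as a triple of forms of degrees $8,2,2$, is a nowhere vanishing
section of $\nu^*N\otimes\cO_{\bP^1}(-1)$. Thus
$\nu^*N\cong\cO(1)\oplus\cO(-1)$, and $C$ is not balanced.

Finally we check that $C$ is 0-super-rigid. A local immersion of genus 0
onto $C$ lifts to the infinite chain. The lift is an isomorphism on each
component and is locally injective on dual graphs, so it is an isomorphism
onto a subchain. It is therefore enough to prove \eqref{eq:rigid}.

A section of $N_r$ restricts on each $E_i$ to $\lambda_i\xi$, where
$\lambda_i$ is a linear form. In the fiber of $N$ at the node, $\xi(0)$ and
$\xi(\infty)$ span the lines through $(-1,1,0)$ and $(-1,0,1)$. These lines
are distinct, so the $\lambda_i$ vanish at the nodes of $\Gamma_r$. The
first coordinate, which is the value on $f$, is nonzero on both lines. So
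by \eqref{eq:ends} the $\lambda_i$ also vanish at the end points. Each
$\lambda_i$ now has two zeros, and the section is zero. This completes the
proof of Theorem \ref{thm:nodal}.\qed

\end{document}
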